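\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Integral Discriminants from Normal Forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{ABSTRACT}
\bigskip

The integral discriminant of a form $S$ of degree $r$ in $n$ variables is $J_{n|r}(S)=\int e^{-S}d^nx$. Morozov and Shakirov expressed $J_{2|3}$, $J_{2|4}$, $J_{2|5}$ and $J_{3|3}$ as hypergeometric functions of the invariants of $S$. We give a proof of these four formulas in which every calculation can be checked by hand. On Weierstrass normal forms, one integration by parts gives the same two-term equation for $J_{2|4}$ and $J_{3|3}$. On Sylvester's form of the quintic, integration by parts shows that a certain correlator is symmetric in three letters, and this symmetry yields the ratios of neighbouring coefficients of the double series for $J_{2|5}$. We also show that the answers satisfy all the Ward identities, and we find the contour which produces the quintic series.

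\tableofcontents

\section{Introduction}

A Gaussian integral is computed by bringing the action to a normal form, the diagonal one, and recognizing an invariant, the determinant, in the answer. For a form $S$ of degree $r>2$ the corresponding integral
$$
J_{n|r}(S)=\int e^{-S(x_1,\ldots,x_n)}\,dx_1\ldots dx_n
$$
is called the \emph{integral discriminant}. It depends on the contour, so one studies it through the differential equations common to all contours, the \emph{Ward identities}.

Morozov and Shakirov \cite{MS} treated these equations for $n|r=2|3,\ 2|4,\ 2|5,\ 3|3$ and found hypergeometric functions of invariants. Their calculation takes place in the space of all coefficients of $S$, where invariants are long polynomials. For the quintic, two differential operators are applied to three invariants and their six products. This amounts to eighteen polynomial identities in six variables, of degrees up to $28$, after which a pair of partial differential equations remains to be solved. The quintic calculation is also presented in \cite{Sh}, and correlators in the other three cases are studied in \cite{MS2}.

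A general form cannot be diagonalized, but in all four cases it has a short normal form, and we shall see that this is enough. We prove the following statements.
\begin{itemize}
\item For $2|3$, $2|4$ and $3|3$, the solutions of the Ward identities are exactly the functions (\ref{J23}), (\ref{J24}) and (\ref{J33}).
\item For $2|5$, the series (\ref{J25}) converges for small arguments and solves the Ward identities. Up to a factor, it is the only solution equal to $I_4^{-1/10}$ times a power series in $I_8/I_4^2$ and $I_{12}/I_4^3$.
\item Solutions can be singular only where the algebraic discriminant $D_{n|r}$ vanishes.
\end{itemize}
From invariant theory we use only the classical normal forms and the values of the invariants on them.

Several ingredients are known. Fujii \cite{Fujii} gave a direct treatment of real binary cubics. The hypergeometric equation of the Weierstrass family is classical \cite{KF}. Lian and Spinelli \cite{LS} extend period formulas from subfamilies by invariance, in particular for plane cubics. The statement on singularities was proved by Stoyanovsky \cite{St}. The tools of Section 2 are elementary versions of the description of tautological systems in \cite{BHLSY}, of Pham's cycles \cite{Pham} and of Griffiths--Dwork reduction \cite{Gr}, and we include their proofs. The main new part is the treatment of the quintic in Section 3.3.

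\section{Ward identities}

Write $S=\sum_{|\mu|=r}s_\mu x^\mu$ and $\partial_i=\partial/\partial x_i$. Differentiating $Z=\int e^{-S}d^nx$ with respect to $s_\mu$ inserts $-x^\mu$, and the integral of $\partial_i(x_je^{-S})$ vanishes. This gives the two families of Ward identities of \cite{MS}:
\begin{align}
\frac{\partial^2Z}{\partial s_\mu\partial s_\nu}&=\frac{\partial^2Z}{\partial s_{\mu'}\partial s_{\nu'}}\qquad\text{if }\ \mu+\nu=\mu'+\nu',\label{W1}\\
dZ(x_j\partial_iS)&=-\delta_{ij}Z.\label{W2}
\end{align}
Here $dZ(\phi)$ is the derivative at $S$ in the direction of the form $\phi$. By a \emph{solution} we mean any local holomorphic function of $S$ satisfying (\ref{W1}) and (\ref{W2}). We do not assume that it is given by an integral.

Equation (\ref{W1}) says that $d^2Z(\phi,\psi)$ is a linear function of the product $\phi\psi$. Equation (\ref{W2}) says that $Z$ is locally $SL(n)$-invariant and homogeneous of degree $-n/r$. Neither condition refers to coordinates, so $S\mapsto Z(S\circ g)$ is again a solution for every $g\in SL(n)$.

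\paragraph{Correlators.} Any solution can be handled as if it were an integral. Put $\av{1}=Z$ and
$$
\av{x^{\mu_1}\cdots x^{\mu_k}}=(-1)^k\frac{\partial^kZ}{\partial s_{\mu_1}\cdots\partial s_{\mu_k}}.
$$
This is well defined by (\ref{W1}), since any two ways of cutting a monomial into factors of degree $r$ are related by exchanges of letters between two factors at a time. Extend the bracket linearly, allowing coefficients which depend on $S$. Then
\begin{align}
\frac{\partial}{\partial s_\mu}\av{\phi}&=\av{\frac{\partial\phi}{\partial s_\mu}-x^\mu\phi}&&\text{if }\deg\phi\in r\mathbb Z,\label{diff}\\
\av{\partial_i\phi-\phi\,\partial_iS}&=0&&\text{if }\deg\phi\in1+r\mathbb Z.\label{parts}
\end{align}
The first rule follows from the definition. The second, \emph{integration by parts}, is (\ref{W2}) when $\phi=x_j$. Applying $-\partial/\partial s_\mu$ turns it from the rule for a monomial $\phi$ into the rule for $x^\mu\phi$, so it holds by induction.

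\paragraph{The choice of contour.} We also need a few actual solutions. Let $\epsilon=e^{2\pi i/r}$, and for $0\le m\le r-2$ take the combination of rays
$$
L_m=\sum_{k=0}^{r-1}\epsilon^{-k(m+1)}\,[0,\epsilon^k\infty).
$$
For $\operatorname{Re}a>0$ and integers $l\ge0$, summation over $k$ gives
\begin{equation}\label{moments}
\int_{L_m}x^le^{-ax^r}dx=
\begin{cases}\Gamma\big(\frac{l+1}r\big)\,a^{-(l+1)/r}&\text{if }l-m\in r\mathbb Z,\\[2pt] 0&\text{otherwise.}\end{cases}
\end{equation}
If $S$ is close to $S_0=x_1^r+\ldots+x_n^r$, then $\operatorname{Re}S\ge\frac12\sum|x_i|^r$ on every product of these rays. Hence
$$
Z_m(S)=\int_{L_m\times\ldots\times L_m}e^{-S}\,d^nx
$$
is holomorphic near $S_0$ and can be differentiated under the integral sign. The weights of the rays sum to zero, so the boundary terms at $x_i=0$ cancel. Thus $Z_m$ is a solution, and $Z_0(S_0)=\Gamma(1/r)^n\ne0$.

\paragraph{Singularities.} Suppose that $D_{n|r}(S_1)\ne0$, so that the derivatives $\partial_iS_1$ have no common zero except the origin. By the Nullstellensatz, for some $k\ge1$ every form of degree $kr$ can be written as $\sum\phi_i\partial_iS_1$, with $\deg\phi_i=(k-1)r+1$. This is surjectivity of a linear map. It therefore persists for $S$ in a ball around $S_1$, with $\phi_i$ holomorphic in $S$.

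By (\ref{parts}), correlators of degree $kr$ are then combinations of those of degree $(k-1)r$. By (\ref{diff}), the vector $Y$ of monomial correlators of degrees $0,r,\ldots,(k-1)r$ satisfies a linear system $dY=\Omega Y$, where $\Omega$ is holomorphic in the ball and independent of $Z$. If $Z$ is given near a point of the ball, solving this system along segments from that point extends $Z$ to the whole ball. Consequently
\begin{equation}\label{cont}
\boxed{\text{every solution continues analytically along every path in }\{D_{n|r}\ne0\}.}
\end{equation}
This set is connected, so the space of local solutions has the same dimension at all its points.

\section{Integral discriminants}

\paragraph{Normal forms.} In each case below we have a family $S_\tau$ such that a generic form equals $S_\tau\circ g$ with $g\in SL(n)$, and the listed invariants $I_k$, of degree $k$, are local coordinates at generic $\tau$. The map $(g,\tau)\mapsto S_\tau\circ g$ has dense image and its rank does not depend on $g$, so it is a submersion for generic $\tau$.

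Near a generic form $S_\tau\circ g$, a solution $Z$ is therefore a function $F$ of $\tau$ alone, or equivalently of the invariants. With the notation $\theta_t=t\,\partial/\partial t$, homogeneity reads
\begin{equation}\label{euler}
\sum_k k\,\theta_{I_k}F=-\frac nrF.
\end{equation}
Moreover, $F$ is the restriction of the solution $S\mapsto Z(S\circ g)$ to the normal forms. So we may compute it using (\ref{diff}) and (\ref{parts}) with $S=S_\tau$. The resulting formulas extend from generic forms by analytic continuation. Subscripts on $F$ denote partial derivatives.

\subsection{The case of $J_{2|3}$}

The normal form is $x^3+ay^3$, with invariant $I_4=D_{2|3}=2a^2$. Equation (\ref{euler}) leaves only multiples of $I_4^{-1/6}$, and $Z_0$ shows that a nonzero solution exists. The general solution is thus
\begin{equation}\label{J23}
\boxed{\,J_{2|3}=c_1\,I_4^{-1/6}\,}
\end{equation}

\subsection{The case of $J_{2|4}$}

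\paragraph{Invariants.} Moving a simple root to $y=0$, rescaling, and shifting $x$, we bring a generic quartic to
$$
S=x^3y+axy^3+by^4,\qquad I_2=-\frac a2,\qquad I_3=-\frac{3b}8,\qquad t:=\frac{6I_3^2}{I_2^3}=-\frac{27b^2}{4a^3}.
$$

\paragraph{Ward identities.} Integration by parts in $x$ with $\phi=y^5$ gives $\av{3x^2y^6+ay^8}=0$. Together with (\ref{euler}), this means
\begin{equation}\label{tricomi}
3F_{aa}+aF_{bb}=0,\qquad(4\theta_a+6\theta_b+1)F=0.
\end{equation}

\paragraph{Solution.} The second equation gives $F=a^{-1/4}G(t)$. On $G$, the operators $\theta_a$ and $\theta_b$ act as $-3\theta_t-\frac14$ and $2\theta_t$. The first equation, multiplied by $a^2$, is $3\theta_a(\theta_a-1)F+(a^3/b^2)\,\theta_b(\theta_b-1)F=0$. It becomes the Gauss equation
$$
\theta_t\big(\theta_t-\tfrac12\big)G=t\big(\theta_t+\tfrac1{12}\big)\big(\theta_t+\tfrac5{12}\big)G.
$$
Every solution therefore has the form
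\begin{equation}\label{J24}
\boxed{\,J_{2|4}=c_1\,I_2^{-1/4}\,{}_2F_1\Big(\tfrac1{12},\tfrac5{12};\tfrac12;\frac{6I_3^2}{I_2^3}\Big)
+c_2\,I_3I_2^{-7/4}\,{}_2F_1\Big(\tfrac7{12},\tfrac{11}{12};\tfrac32;\frac{6I_3^2}{I_2^3}\Big)\,}
\end{equation}
Conversely, $Z_0$ and $Z_2$ are linearly independent: by (\ref{moments}), $Z_2$ vanishes at $S_0$, while its correlator $\av{x^2y^2}$ does not. The space of solutions is thus two-dimensional, and all $c_1,c_2$ occur.

\paragraph{Singularities.} In both hypergeometric functions the third parameter is the sum of the first two. Both therefore have a logarithmic singularity at $t=1$, where $D_{2|4}=I_2^3-6I_3^2$ vanishes.

\subsection{The case of $J_{2|5}$}

\paragraph{Invariants.} By Sylvester's theorem \cite{KR}, a generic binary quintic is a sum of three fifth powers of linear forms. Rescaling these forms, we can write it as
$$
S=ax^5+by^5+cz^5,\qquad x+y+z=0.
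$$
Put $p=a+b+c$, $q=ab+bc+ca$ and $\rho=abc$. The classical polynomial invariants of degrees $4$, $8$, $12$ take the values
$$
A=q^2-4p\rho,\qquad B=q\rho^2,\qquad C=\rho^4,
$$
and the discriminant is proportional to $A^2-128B$ \cite{Cayley}. In the notation of \cite{MS}, $I_4=2A$, $I_8=8B$ and $I_{12}=48C$.\footnote{In \cite{MS} the invariants are defined by diagrams. The conversion can be checked against the formulas for $\hat O_0$ given there, at the two points $(a,b,c)=(1,1,0)$ and $(1,1,1)$. It is used only to write the answer in their notation.} Homogeneity reads
\begin{equation}\label{euler5}
(\theta_A+2\theta_B+3\theta_C)F=-\tfrac1{10}F.
\end{equation}

\paragraph{Ward identities.} Let $h=xy+yz+zx$. We study the correlator $\av{10ax^3h+4}$, integrating by parts along $\nabla=\partial_x-\partial_y$. Note that
$$
\nabla z=0,\qquad\nabla h=y-x,\qquad\nabla S=5(ax^4-by^4).
$$

First we express this correlator through $F$. From $x^3=xyz-hx$ and Newton's formulas $x^4+y^4+z^4=2h^2$, $x^5+y^5+z^5=-5hxyz$, we get
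$$
10x^3h=-5x(x^4+y^4+z^4)-2(x^5+y^5+z^5).
$$
Rule (\ref{parts}) with $\phi=x$ gives $-5b\av{xy^4}=(5\theta_a+1)F$, and likewise $-5c\av{xz^4}=(5\theta_a+1)F$. Hence $\av{10ax^3h+4}=P_aF$, where
\begin{equation}\label{P}
P_a=\Big(1+\frac ab+\frac ac\Big)(5\theta_a+1)+2a(\partial_a+\partial_b+\partial_c)+3.
\end{equation}

Now put $R_a=(5\theta_a-1)P_a$, and define $R_b,R_c$ by permuting the letters. By (\ref{diff}),
$$
R_aF=10\av{(4ax^3-5a^2x^8)h-2ax^5}-4F.
$$
For $\phi=(ax^4+by^4)h-z/5$ we have
$$
\nabla\phi-\phi\nabla S=\big[(4ax^3-5a^2x^8)h-2ax^5\big]-\big[(4by^3-5b^2y^8)h-2by^5\big].
$$
So (\ref{parts}) gives $R_aF=R_bF$. The same argument applies to any pair of letters, and every solution satisfies
\begin{equation}\label{sym}
\boxed{\,R_aF=R_bF=R_cF\,}
\end{equation}

\paragraph{Invariant form of the Ward identities.} Let $F(A,B,C)$ be any function obeying (\ref{euler5}). To impose (\ref{sym}), we need $R_aF$ only up to terms which are the same for all three letters. We write $\equiv$ for equality up to such terms. Put
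$$
\delta=q-2bc,\qquad u=\rho a,\qquad v=q\delta,\qquad w=\rho^2bc.
$$
These satisfy
\begin{equation}\label{basic}
\delta^2=A+4u,\qquad v-4u-A=2bc\,\delta,\qquad u\,bc=\rho^2,\qquad\rho^2\delta=B-2w.
\end{equation}
On functions of $A,B,C$, the chain rule gives
\begin{align}
\theta_a&=T+(v-4u)\partial_A-w\partial_B,\qquad\text{where }T=\theta_A+3\theta_B+4\theta_C,\label{chain}\\
2a(\partial_a+\partial_b+\partial_c)&=u\big[-24\partial_A+4(q^2+p\rho)\partial_B+8B\partial_C\big].\nonumber
\end{align}
By (\ref{euler5}), (\ref{basic}) and (\ref{chain}), $(5\theta_a+1)F=5\big[2bc\,\delta F_A-(B+w)F_B-2CF_C\big]$. Multiplication by $1+a/b+a/c=q/(bc)$ turns this into $10vF_A-5(q^2u+B)F_B-10uBF_C$. Thus (\ref{P}) becomes
$$
P_aF=H+10vF_A-uM,\qquad H=(3-5\theta_B)F,\qquad M=24F_A+AF_B+2BF_C.
$$

To apply $5\theta_a-1$ we use the following consequences of the definitions and (\ref{basic}):
\begin{gather*}
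\theta_au=2u,\qquad\theta_av=\tfrac12(q+\delta)^2\equiv v+2u,\qquad uw=C,\qquad Cv=B(B-2w),\\
u(v-4u)=Au-4w+2B,\qquad v(v-4u)=q^2A+8B,\qquad2vw=B(v-4u-A).
\end{gather*}
With (\ref{chain}), they give
\begin{align*}
(5\theta_a-1)H&\equiv5(v-4u)H_A-5wH_B,\\
(5\theta_a-1)(10vF_A)&\equiv\big[40v+100u+50vT-25(v-4u)\theta_B\big]F_A,\\
(5\theta_a-1)(-uM)&\equiv-u(5T+5\theta_A+9)M+20wM_A.
\end{align*}
Add these three lines, using that $\theta_A+2\theta_B+3\theta_C$ acts on both $F_A$ and $M$ as $-\frac{11}{10}$. The terms containing $v$ sum to
$$
v(55+50T-50\theta_B)F_A=50\,vC\,F_{AC}\equiv-100\,wB\,F_{AC}.
$$
Therefore $R_aF\equiv uU+5wW$, where
\begin{equation}\label{UW}
\begin{aligned}
U&=(5\theta_B+10\theta_C+2)(24F_A+AF_B+2BF_C)+40(5\theta_B+1)F_A,\\
W&=4\partial_A(24F_A+AF_B-3BF_C)+(5\theta_B+2)F_B.
\end{aligned}
\end{equation}
Here $u=\rho a$ and $w=\rho^3/a$, while $U$ and $W$ are the same for all three letters. A nonzero combination of $\xi$ and $1/\xi$ cannot take the same value at three distinct points $\xi=a,b,c$. Hence \emph{(\ref{sym}) is equivalent to $U=W=0$.}

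\paragraph{Solution.} Substitute
$$
F=\sum_{i,j\ge0}f_{ij}\,A^{-\lambda}B^iC^j,\qquad\lambda=\tfrac1{10}+2i+3j,
$$
and put $k=i+2j$, $f_{-1,j}=0$. The coefficients of $A^{-\lambda-1}B^iC^j$ in $F_A$, $AF_B$ and $BF_C$ are
$$
\alpha=-\lambda f_{ij},\qquad\beta=(i+1)f_{i+1,j},\qquad\gamma=(j+1)f_{i-1,j+1}.
$$
The equations $U=W=0$ say that, for all $i,j\ge0$,
$$
24\alpha+\beta+2\gamma=-\frac{40(5i+1)}{5k+2}\,\alpha,\qquad
24\alpha+\beta-3\gamma=\frac{5i+2}{4(\lambda+1)}\,\beta.
$$
Three times the first plus twice the second is
$$
\frac{3(5k+3)}{2(\lambda+1)}\,\beta=-\frac{120(10i+10j+3)}{5k+2}\,\alpha.
$$
This determines $\beta$, and the first equation then determines $\gamma$. So $U=W=0$ is equivalent to
\begin{equation}\label{rec}
f_{i+1,j}=\frac{32\,(i+j+\frac3{10})\,\lambda(\lambda+1)}{(i+1)(k+\frac25)(k+\frac35)}\,f_{ij},\qquad
f_{i-1,j+1}=\frac{8\,i\,(j+\frac1{10})\,\lambda}{(j+1)(k+\frac25)(k+\frac35)}\,f_{ij}.
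\end{equation}
We reach $(i,j)$ from $(0,0)$ by $i+j$ steps of the first kind along the axis, followed by $j$ steps of the second kind. Thus $f_{00}$ determines the series. The ratios in these steps are uniformly bounded, so the series converges for small $B/A^2$ and $C/A^3$. Writing $(s)_l=s(s+1)\cdots(s+l-1)$, one sees directly that both recurrences are satisfied by
\begin{equation}\label{J25}
\boxed{\,J^{(1)}_{2|5}=I_4^{-1/10}\sum_{i,j\ge0}
\frac{(\frac3{10})_{i+j}\,(\frac1{10})_{2i+3j}\,(\frac1{10})_j}{(\frac25)_{i+2j}\,(\frac35)_{i+2j}\;i!\,j!}
\Big(\frac{16I_8}{I_4^2}\Big)^i\Big(\frac{128I_{12}}{3I_4^3}\Big)^j\,}
\end{equation}
whose two arguments equal $32B/A^2$ and $256C/A^3$.

\paragraph{The contour.} So far we know that (\ref{J25}) is the only candidate and that it satisfies (\ref{sym}). To prove all the Ward identities, we identify it with the integral $Z_0$.

Both functions are holomorphic near $S_0=x^5+y^5$, where $A=1$ and $B=C=0$. On normal forms near $(a,b,c)=(1,1,0)$, the Taylor expansion of each in $c$ is a series in the monomials
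$$
E_{ij}=(ab)^{-1/5}(c/a)^i(c/b)^j,\qquad i,j\ge0.
$$
For $Z_0$, this follows by expanding $e^{c(x+y)^5}$ and using (\ref{moments}). For (\ref{J25}), it holds because $A/(ab)^2-1$, $B/(ab)^4$ and $C/(ab)^6$ are polynomials in $c/a$, $c/b$ without constant term.

Consider a nonzero series of this kind which satisfies (\ref{sym}). By (\ref{P}), $R_c$ never lowers the power of $c$. The only part of $R_a$ which does so acts as
$$
(5\theta_a-1)\,\frac ac\,(5\theta_a+2\theta_c+1)\,E_{ij}=(3-5i)(2j-3i)\,\frac ac\,E_{ij}.
$$
Every monomial of lowest order in $c$ must therefore have $2j=3i$. Using $R_b$ instead, we also get $2i=3j$, and so $i=j=0$. It follows that such a series is determined by its coefficient of $E_{00}$.

Hence the two functions are proportional on the normal forms near $S_0$. By invariance they are proportional on an open set of quintics, and then on a whole neighbourhood of $S_0$. Comparing values at $S_0$, we find
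\begin{equation}\label{contour}
\boxed{\,\int_{L_0\times L_0}e^{-S}\,dx\,dy=2^{1/10}\,\Gamma(1/5)^2\,J^{(1)}_{2|5}(S)\,}
\end{equation}
In particular, (\ref{J25}) and all its analytic continuations are solutions.

\paragraph{Singularities.} By (\ref{cont}), singularities can occur only on $D_{2|5}=I_4^2-64I_8=0$. As a function of the invariants, the series does have a singularity there. Indeed, the coefficients $f_{i0}$ are positive and $f_{i+1,0}/f_{i0}\to128$, so by Pringsheim's theorem its restriction to $C=0$ is singular at $128B=A^2$.

\subsection{The case of $J_{3|3}$}

\paragraph{Invariants.} A linear substitution brings any nonsingular ternary cubic to the Weierstrass form \cite{Dol}
$$
S=x^3+axz^2+bz^3-y^2z.
$$
The substitution can be taken in $SL(3)$, because $(x,y,z)\mapsto(x,\kappa y,\kappa^{-2}z)$ preserves this shape and has determinant $\kappa^{-1}$. The Aronhold invariants are multiples of $a$ and $b$. In the normalization of \cite{MS}, where $D_{3|3}=32I_4^3+3I_6^2$, they are\footnote{The expanded polynomial printed for $I_4$ in \cite{MS} must be taken with the opposite sign to agree with the discriminant and the final formula of that paper. On the singular cubic $6xyz$ the printed polynomials give $I_4=6$ and $I_6=48$, whereas $D_{3|3}=0$ requires $I_4=-6$.}
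$$
I_4=\frac{2a}9,\qquad I_6=\frac{8b}9,\qquad\text{so that}\qquad-\frac{3I_6^2}{32I_4^3}=-\frac{27b^2}{4a^3}=t.
$$

\paragraph{Ward identities.} Integration by parts in $x$ with $\phi=z^4$ gives $\av{3x^2z^4+az^6}=0$, that is, $3F_{aa}+aF_{bb}=0$. Homogeneity gives $(4\theta_a+6\theta_b+1)F=0$. This is again the system (\ref{tricomi}).

\paragraph{Solution.} By the calculation in Section 3.2, every solution has the form
\begin{equation}\label{J33}
\boxed{\,J_{3|3}=c_1\,I_4^{-1/4}\,{}_2F_1\Big(\tfrac1{12},\tfrac5{12};\tfrac12;-\frac{3I_6^2}{32I_4^3}\Big)
+c_2\,I_6I_4^{-7/4}\,{}_2F_1\Big(\tfrac7{12},\tfrac{11}{12};\tfrac32;-\frac{3I_6^2}{32I_4^3}\Big)\,}
\end{equation}
All $c_1,c_2$ occur, because $Z_0$ and $Z_1$ are independent: $Z_1$ vanishes at $S_0$, while its correlator $\av{xyz}$ does not.

\paragraph{Singularities.} As for the quartic, both terms have a logarithmic singularity at $t=1$, which is now the locus $D_{3|3}=0$.

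\section{Conclusion}

The four formulas of \cite{MS} follow from homogeneity and integration by parts on a normal form. The table lists the insertions $\phi$ used in (\ref{parts}) and the equations they produce.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
n|r&\text{Normal form}&\text{Insertions}&\text{Equation}&\text{Answer}\\ \hline
2|3&x^3+ay^3&\text{none}&\text{homogeneity}&(\ref{J23})\\
2|4&x^3y+axy^3+by^4&y^5&3F_{aa}+aF_{bb}=0&(\ref{J24})\\
2|5&ax^5+by^5+cz^5&x,\ \ (ax^4+by^4)h-z/5&R_aF=R_bF=R_cF&(\ref{J25})\\
3|3&x^3+axz^2+bz^3-y^2z&z^4&3F_{aa}+aF_{bb}=0&(\ref{J33})
\end{array}
$$
The coincidence of the cases $2|4$ and $3|3$, observed in \cite{MS}, comes from the polynomial $x^3+ax+b$ shared by their normal forms. For the quintic, the hypergeometric structure comes from (\ref{UW}): both equations involve the same three coefficients of the series, so the ratios of these coefficients are rational in the indices. The argument relies on the particular normal forms, and it does not decide the conjecture of \cite{MS} that $J_{n|r}$ is hypergeometric in the invariants for all $n$ and $r$.

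\end{document}
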